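\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\HH}{\operatorname{H}}
\newcommand{\tH}{\hat{\operatorname{H}}{}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\CB}{\mathcal B}
\newcommand{\CS}{\mathcal S}
\newcommand{\CM}{\mathcal M}
\newcommand{\bF}{\mathbb F}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bR}{\mathbb R}
\newcommand{\bT}{\mathbb T}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{The negative products in Tate cohomology}
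\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the products in negative degrees in the mod $p$ Tate cohomology
ring of an arbitrary finite group. They are given by a closed formula
involving a single transfer map in ordinary cohomology. They all vanish if and
only if the cohomology of the group injects into the equivariant cohomology of
an explicit poset of elementary abelian subgroups. Benson and Carlson proved
that the products vanish when the cohomology ring has depth at least two. We
show that the converse holds in $p$-rank at most two, and that it fails at
every prime and in every larger rank. We also show that nonzero products occur
in every rank.
\end{abstract}

\maketitle

\section{Introduction}

The Tate cohomology ring of a finite group joins its cohomology and its
homology into one graded algebra \cite[Chapter XII]{CE}. Over a field, Tate
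duality recovers much of the multiplication from the ordinary cohomology ring.
What it leaves undetermined amounts to the products of two classes of negative
degree. The basic result about these is a theorem of Benson and Carlson
\cite{BC} from 1992: they are all zero if the ordinary cohomology ring has
depth at least two. The depth is always positive \cite{Duflot}, and in depth
one there can be nonzero products, as happens for periodic groups and for
semidihedral $2$-groups \cite{BC}. Tene \cite{Tene} later interpreted the
product as a join of cycles (see also \cite{KT}), and Carlson \cite{Carlson2}
proved nilpotence theorems for it. As far as we know, it has remained open
which groups have nonzero negative products, and in particular whether depth
one forces them; see \cite{Benson} for a survey. The question is also central
to the work of Carlson, Chebolu and Min\'a\v c \cite{CCM} on finite generation
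of Tate cohomology, where the vanishing of such products is a recurring
hypothesis.

Let $k$ be a field whose characteristic $p$ divides the order of the finite
group $G$. Fix a Sylow $p$-subgroup $P$ and a central subgroup $C$ of $P$ of
order $p$. The group $P$ acts by conjugation on the poset
\[
\CB=\{\,B\le P : B \text{ is elementary abelian},\ B\neq 1,\ C\not\le B\,\}.
\]
We write $\HH^*_P(\CB,k)$ and $\HH_*^P(\CB,k)$ for the Borel equivariant
cohomology and homology of its order complex. Our main results can be
summarized as follows.

\begin{thm}\label{main}
\ 
\begin{enumerate}
\item A class in $\tH^{-i-1}(G,k)=\HH_i(G,k)$, $i\ge0$, annihilates all
classes of negative degree if and only if it lies in the image of
$\HH_i^P(\CB,k)\to\HH_i(G,k)$. Hence all negative products vanish if and only
if $\HH^*(G,k)\to\HH^*_P(\CB,k)$ is injective.
\item For groups of $p$-rank at most two, all negative products vanish if and
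only if $\HH^*(G,k)$ has depth at least two. For every prime $p$ and every
$r\ge3$ there is a $p$-group of rank $r$ whose cohomology has depth one and
whose negative products all vanish.
\item If $n\ge1$ and $p>2n+1$, then the extraspecial group of order $p^{2n+1}$
and exponent $p$ has nonzero negative products. So such products occur in
every rank.
\end{enumerate}
\end{thm}

We approach the products in two ways. The first is algebraic and computes
them. Theorem \ref{formula} says that their dual is a divided difference
operator followed by the transfer from $P\times C$ to $P\times P$. Since the
Tate cohomology of $G$ is a subring of that of $P$, this expresses every
product for every finite group in terms of ordinary cohomology.

The second way is topological. It gives part (1), and it explains why depth
is the wrong invariant. By theorems of Carlson \cite{Carlson1} and Green
\cite{Green} (see also \cite{Kuhn}), $\HH^*(P,k)$ has depth one exactly when
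some nonzero class vanishes on each orbit of $\CB$ separately. A nonzero
negative product requires a class that vanishes on the whole of $\CB$. The two
conditions agree when $\CB$ is discrete, but they already differ for graphs.

In Section \ref{sec:ideal} we encode the products in an ideal of the ordinary
cohomology ring and relate it to finite generation. Sections
\ref{sec:formula} and \ref{sec:poset} carry out the two approaches. Parts (2)
and (3) of the theorem are proved in Sections \ref{sec:zero} and
\ref{sec:nonzero}.

Coefficients are in $k$ unless indicated, and are omitted from now on. We
write $\tH^-(G)$ for the sum of the Tate groups of negative degree, and
$\la a,b\ra$ for the Tate duality pairing, which is the component of $ab$ in
$\tH^{-1}(G)=k$. Our references for Tate and equivariant cohomology are
\cite{Brown, CE}.

\section{Negative products and finite generation}\label{sec:ideal}

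Two hypotheses in \cite{CCM} lead to our problem. To show that certain modules
have infinitely generated Tate cohomology, \cite[Theorem 3.9]{CCM} assumes
that all negative products vanish. To construct modules with finitely
generated Tate cohomology, \cite[Theorem 5.1]{CCM} starts from a class that
generates a finite dimensional ideal of $\tH^*(G)$. One ideal governs both
conditions. Closely related ideals are studied in \cite{Carlson2}.

\begin{defi}
Let $J(G)\subseteq\HH^*(G)$ be the part in non-negative degrees of the ideal
of $\tH^*(G)$ generated by $\tH^-(G)$.
\end{defi}

We use Duflot's theorem \cite{Duflot, BH} in the following form: a homogeneous
class of positive degree in $\HH^*(P)$ whose restriction to $C$ is not
nilpotent is a regular element. As $\HH^*(C)$ is a finitely generated
$\HH^*(G)$-module, some class of this kind is restricted from $G$. It is then
regular on $\HH^*(G)$ as well.

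\begin{lemma}\label{basic}
Let $\zeta\in\HH^*(G)$ be homogeneous, regular and of positive degree.
\begin{enumerate}
\item $J(G)=\HH^*(G)\cap\bigcap_{n}\zeta^n\tH^*(G)$.
\item For homogeneous $a\in\tH^-(G)$, the following are equivalent:
\[
a\cdot\tH^-(G)=0;\qquad \la a,J(G)\ra=0;\qquad \dim_k a\cdot\tH^*(G)<\infty.
\]
In particular, all negative products vanish if and only if $J(G)=0$.
\item $J(G)$ is the inverse image of $J(P)$ under restriction.
\end{enumerate}
\end{lemma}

\begin{proof}
Multiplication by $\zeta$ is injective in non-negative degrees. By duality,
every negative class is divisible by $\zeta$, and hence by all powers of
$\zeta$; this observation is from \cite{BC}. It gives one inclusion in (1).
Conversely, if a homogeneous class equals $\zeta^nb$ with $n$ large, then $b$
has negative degree.

The ideal $J(G)$ is spanned by the products $b\alpha$ of non-negative degree
with $b\in\tH^-(G)$ and $\alpha\in\HH^*(G)$ homogeneous. We have
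\[
\la a,b\alpha\ra=\la ab,\alpha\ra=\pm\la b,a\alpha\ra .
\]
So the first two conditions in (2) are equivalent, and they imply that
$a\alpha=0$ whenever its degree is non-negative. They therefore confine
$a\cdot\tH^*(G)$ to the degrees from $|a|$ to $-1$. Conversely, if this ideal
is finite dimensional, then $a$ kills all classes of sufficiently negative
degree. Every negative class is a multiple of one of these.

For (3), choose $\zeta$ so that it is also regular on $\HH^*(P)$. Restriction
and transfer make $\tH^*(G)$ a direct summand of $\tH^*(P)$ as a
$k[\zeta]$-module, so the assertion follows from (1).
\end{proof}

\section{A formula for the products}\label{sec:formula}

In this section we compute the products for the $p$-group $P$. We identify
$P\times C$ with the subgroup
\[
K=\{(g,gc): g\in P,\ c\in C\}\ \le\ P\times P .
\]
The second projection $K\to P$ is then the multiplication map
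$m\colon P\times C\to P$. Let
\[
\tau\colon\HH^*(P)\otimes\HH^*(C)\longrightarrow\HH^*(P)\otimes\HH^*(P)
\]
be the transfer from $K$ to $P\times P$.

Let $z$ generate $C$, and write $N_H$ for the sum of the elements of a group
$H$. Let $U$ be the standard free $kC$-resolution of $k$, with generators
$e_j$ and differential
\[
de_{2i+1}=(z-1)e_{2i},\qquad de_{2i+2}=N_Ce_{2i+1}.
\]
The dual basis $v_j$ of $\HH^*(C)$ satisfies $v_{2i}v_j=v_{2i+j}$. For
$\alpha\in\HH^*(P)$ write $m^*\alpha=\sum_j\alpha_j\otimes v_j$, and define
\[
\partial\alpha=\sum_{j}\alpha_j\otimes v_{j-1}.
\]
Here the sum is over all $j>0$ if $p=2$, and over the even $j>0$ if $p$ is
odd. For $p=2$ this is the divided difference
$(m^*\alpha-\alpha\otimes1)/(1\otimes v_1)$.

Let $\epsilon\colon X\to k$ be a free $kP$-resolution of finite type. Let
$Z_i\subseteq X_i$ be the module of cycles, with $Z_0=\ker\epsilon$. Then
$Z_i$ represents $\Omega^{i+1}k$, so
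\[
\tH^{-i-1}(P)=Z_i^P/N_PZ_i=\HH_i(X^P).
\]
The isomorphism $N_P\colon X_P\to X^P$ identifies this with $\HH_i(P)$. Up to
a sign depending on the degree, Tate duality becomes the evaluation of
cohomology on homology.

Now let $Y$ be any free $kK$-resolution of $k$. For $l=1,2$, choose an
augmentation preserving chain map $f_l\colon Y\to X$ that is equivariant for
the $l$th projection $K\to P$. The two projections agree on the diagonal copy
of $P$. So there is a homotopy $h$, linear over the diagonal, with
$dh+hd=f_2-f_1$.

\begin{lemma}\label{theta}
The restriction of $h$ to $Y^K$ induces a map
\[
\theta\colon \HH_n(K)=\HH_n(Y^K)\longrightarrow\HH_{n+1}(X^P)=\HH_{n+1}(P)
\]
which is independent of all choices.
\end{lemma}

\begin{proof}
Each projection $K\to P$ has kernel of order $p$. So a map $Y\to X$ of any
degree that is equivariant for one of the projections kills $Y^K=N_KY$. In
particular $dh+hd=0$ on $Y^K$, and $\theta$ is defined.

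Let $f_1',f_2',h'$ be another choice on the same $Y$. Write
$f_l'-f_l=ds_l+s_ld$, with $s_l$ equivariant for the $l$th projection. Then
$h'-h-s_2+s_1$ is a cycle of degree one in $\Hom_{kP}(Y,X)$. It is a boundary,
because $Y$ and $X$ are free $kP$-resolutions. As $s_1$ and $s_2$ kill $Y^K$,
the maps $h$ and $h'$ induce the same $\theta$. To compare two resolutions,
precompose $f_1,f_2,h$ with a homotopy equivalence between them.
\end{proof}

We obtain the formula by computing $\theta$ on two different resolutions. The
first computation is a form of the description of the product as a join
\cite{Tene}.

\begin{thm}\label{formula}
For homogeneous $a,b\in\tH^-(P)$ and all $\alpha\in\HH^*(P)$,
\[
\la ab,\alpha\ra=\pm\,\la a\otimes b,\ \tau(\partial\alpha)\ra ,
\]
with a sign that depends only on the degrees of $a$ and $b$.
\end{thm}

\begin{proof}
First take $Y=X\otimes X$, with $f_1=1\otimes\epsilon$ and
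$f_2=\epsilon\otimes1$. Represent $a$ and $b$ by $x_a\in Z_i^P$ and
$x_b\in Z_j^P$. For all $x\in X$,
\[
dh(x\otimes x_b)+h(dx\otimes x_b)=\epsilon(x)x_b .
\]
Thus $x\mapsto(-1)^{|x|}h(x\otimes x_b)$ is a $kP$-linear chain map from $X$
to the resolution $X_{\ge j+1}$ of $Z_j$, and it lifts $b\colon k\to Z_j$. Its
restriction to $Z_i$ represents $\Omega^{i+1}b$. So $h(x_a\otimes x_b)$
represents $\pm ab$. The inclusion $Y^{P\times P}\subseteq Y^K$ induces the
homology transfer $\tau_*$, which is dual to $\tau$. Hence
\begin{equation}\label{ab}
ab=\pm\,\theta\,\tau_*(a\otimes b).
\end{equation}

Next take $Y=X\otimes U$, with the factorwise action of $P\times C$, and
$f_1=1\otimes\epsilon$. On the subcomplex $X\otimes U_0$ define
$f_2(x\otimes ce_0)=cx$ for $c\in C$. Since the quotient complex is free, this
extends to an $m$-equivariant chain map $f_2\colon Y\to X$. Choose a
$k$-linear contraction $s$ of $U$, so that $ds(u)+sd(u)=u-\epsilon(u)e_0$.
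Then we may take
\[
h(x\otimes u)=(-1)^{|x|}f_2(x\otimes s(u)).
\]
Let $x\in X$ represent a class $[x]\in\HH_*(X_P)$. The class
$[x]\otimes[e_j]\in\HH_*(K)$ corresponds to the invariant cycle
$N_Px\otimes N_Ce_j$, and $h$ sends this cycle to
$(-1)^{|x|}N_Pf_2(x\otimes s(N_Ce_j))$.

We have $ds(N_Ce_j)=N_Ce_j=(z-1)^{p-1}e_j$. So, up to a boundary,
$s(N_Ce_j)$ equals $e_{j+1}$ for odd $j$ and $(z-1)^{p-2}e_{j+1}$ for even
$j$. Boundaries vanish in $U_C$. Therefore
\[
\theta([x]\otimes[e_j])=
\begin{cases}
(-1)^{|x|}\,m_*([x]\otimes[e_{j+1}]) & \text{if $p=2$ or $j$ is odd},\\
0&\text{otherwise.}
\end{cases}
\]
For odd $p$, the parity of $|x|$ in the first case is determined by the total
degree. So in each degree $\theta$ is dual to $\pm\partial$, and the theorem
follows from \eqref{ab}.
\end{proof}

The operator $\partial$ is far from surjective, but no information about the
vanishing of $\tau$ is lost. To see this we use the coaction of a central
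subgroup, in the manner of Broto and Henn \cite{BH}.

\begin{prop}\label{transfer}
The ideal $J(P)$ is the smallest graded subspace $J\subseteq\HH^*(P)$ such
that the image of $\tau$ lies in $J\otimes J$. In particular, all negative
products for $P$ vanish if and only if $\tau=0$.
\end{prop}

\begin{proof}
Suppose that the image lies in $J\otimes J$. By Theorem \ref{formula}, a
negative class orthogonal to $J$ kills $\tH^-(P)$. Lemma \ref{basic}(2) then
gives $J(P)\subseteq J$.

Let $\CM=\tau^{-1}(J(P)\otimes\HH^*(P))$. The subgroup $K$ is stable under the
interchange of the two factors of $P\times P$. So it remains to show that
$\CM=\HH^*(K)$. This subspace has three properties.
\begin{enumerate}
\item It contains the image of $\partial$, by Theorem \ref{formula} and Lemma
\ref{basic}(2).
\item It is stable under multiplication by $\HH^*(P)\otimes1$, by Frobenius
reciprocity.
\item It is a subcomodule for the coaction of $\HH^*(C)$ on the second factor
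of $\HH^*(P)\otimes\HH^*(C)$.
\end{enumerate}
For (3), note that $1\times C$ is central in both $K$ and $P\times P$. By
naturality of the transfer, $\tau$ commutes with the resulting coactions. On
$\HH^*(P)\otimes\HH^*(P)$ the coaction involves only the second factor.

For every large power $q$ of $p$ there is a class $\zeta\in\HH^{2q}(P)$ that
restricts to $v_{2q}$. For instance, induce a faithful character of $C$ to
$P$, and take a scalar multiple of a power of the top Chern class. Then
\[
\partial\zeta=1\otimes v_{2q-1}+\sum_{j<2q-1}\beta_j\otimes v_j\ \in\ \CM
\]
for some $\beta_j$. The binomial coefficients $\binom{p^t-1}{i}$ with
$0\le i<p^t$ are prime to $p$. Hence each $v_i\otimes v_{2q-1-i}$ occurs in
the coproduct of $v_{2q-1}$ with nonzero coefficient. By (3), for each $i<2q$
the space $\CM$ contains an element of the form
$1\otimes v_i+\sum_{j<i}\gamma_j\otimes v_j$. By (2) and induction on $i$, it
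contains $\HH^*(P)\otimes v_i$. Since $q$ can be arbitrarily large,
$\CM=\HH^*(K)$.
\end{proof}

\section{Subgroups that avoid a central element}\label{sec:poset}

We now identify $J(P)$ with the kernel of $\HH^*(P)\to\HH^*_P(\CB)$. In the
language of \cite{FH}, this kernel is the Fadell--Husseini index of $\CB$. The
comparison goes through the singular sets of representation spheres.

Let $V$ be the unitary representation of $P$ induced from a faithful character
of $C$. Let $S_n$ be the unit sphere in $V^{\oplus n}$, triangulated
equivariantly so that the stabilizer of each simplex fixes it pointwise. Let
$\Sigma_n\subseteq S_n$ be the subcomplex of points with nontrivial
stabilizer.

\begin{lemma}\label{split}
The natural map $\HH^*_P(\Sigma_n)\to\tH^*_P(\Sigma_n)$ is injective.
\end{lemma}

\begin{proof}
Let $D$ be the simplicial cochain complex of $\Sigma_n$. Each $D^t$ is a sum
of modules $k[P/H]$ with $H\ne1$, so $N_PD^t=0$. Tate cohomology is computed
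by $\Hom_{kP}(\hat X,D)$, where $\hat X$ is a complete resolution. The
differential $\hat X_0\to\hat X_{-1}$ factors through $k$, so its image lies
in $N_P\hat X_{-1}$. It therefore induces the zero map
\[
\Hom_{kP}(\hat X_{-1},D^t)\longrightarrow\Hom_{kP}(\hat X_0,D^t).
\]
Hence the subcomplex $\Hom_{kP}(\hat X_{\ge0},D)$, which computes
$\HH^*_P(\Sigma_n)$, is a direct summand.
\end{proof}

We need the following form of Quillen's fiber lemma
\cite[Sections 1 and 7]{Quillen}. Let $f\colon\mathcal X\to\mathcal Y$ be a
map of posets for which each $f^{-1}(\mathcal Y_{\le y})$ is $t$-connected.
Then $f$ is an isomorphism on homology in degrees at most $t$.

\begin{lemma}\label{approx}
If $i<2n-2$, then there is an isomorphism
$\HH^i_P(\Sigma_n)\cong\HH^i_P(\CB)$ compatible with the maps from $\HH^i(P)$.
\end{lemma}

\begin{proof}
Let $\CS$ be the poset of all nontrivial subgroups of $P$ that do not contain
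$C$. The fiber of $\CB\subseteq\CS$ over $H$ is the poset of all nontrivial
elementary abelian subgroups of $H$. It is contractible, by
$B\le BZ\ge Z$ for a central subgroup $Z$ of $H$ of order $p$. So
$\HH^*_P(\CS)\cong\HH^*_P(\CB)$.

Since $C$ acts freely on $S_n$, taking stabilizers is an equivariant order
reversing map from the poset of simplices of $\Sigma_n$ to $\CS$. The
simplices whose stabilizer contains a given $H\in\CS$ form the unit sphere of
$(V^H)^{\oplus n}$. The group $H$ acts freely on $P/C$, so $V^H\neq0$ and this
sphere is $(2n-2)$-connected. Thus the map is an isomorphism on homology
through degree $2n-2$, and hence on equivariant cohomology in lower degrees.
\end{proof}

\begin{thm}\label{poset}
For every finite group $G$ of order divisible by $p$,
\[
J(G)=\ker\big(\HH^*(G)\longrightarrow\HH^*_P(\CB)\big).
\]
\end{thm}

\begin{proof}
By Lemma \ref{basic}(3) we may assume that $G=P$. Let $\zeta$ be the Euler
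class of $V$. Its restriction to $C$ is not nilpotent, so it is regular. The
Gysin sequence shows that
\[
\zeta^n\tH^*(P)=\ker\big(\tH^*(P)\to\tH^*_P(S_n)\big).
\]
The cochain complex of the pair $(S_n,\Sigma_n)$ is a bounded complex of free
modules. This gives Swan's isomorphism
$\tH^*_P(S_n)\cong\tH^*_P(\Sigma_n)$ \cite{Swan}. With Lemma \ref{split}, we
get
\[
\HH^*(P)\cap\zeta^n\tH^*(P)=\ker\big(\HH^*(P)\to\HH^*_P(\Sigma_n)\big).
\]
Fix a degree and let $n$ grow. The left side decreases to $J(P)$, by Lemma
\ref{basic}(1). The right side is eventually the kernel of
$\HH^*(P)\to\HH^*_P(\CB)$, by Lemma \ref{approx}.
\end{proof}

Dualizing and applying Lemma \ref{basic}(2) proves Theorem \ref{main}(1). It
also identifies the negative classes to which \cite[Theorem 5.1]{CCM} applies:
they are exactly those that come from $\HH_*^P(\CB)$.

\begin{example}
If $P$ has rank one, then $\CB$ is empty and $J(G)=\HH^*(G)$. If the center of
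$P$ is not cyclic, then $\CB$ has a fixed point and $J(G)=0$, as was proved in
\cite{BC}. If $P$ is semidihedral, then $\CB$ is a single orbit whose
stabilizer is a Klein four group, and $J(P)$ is the kernel of restriction to
that subgroup.
\end{example}

We record three consequences. The first says that the ideal is controlled by a
single local subgroup.

\begin{cor}
Restriction is an isomorphism $J(G)\cong J(N_G(C))$.
\end{cor}

\begin{proof}
By Lemma \ref{basic}(3), both ideals lie in $J(P)$, and it is enough to show
that every $\alpha\in J(N_G(C))$ is $G$-stable. By Alperin's fusion theorem
\cite{Alperin}, we need only check that $\res_{P,R}\alpha$ is
$N_G(R)$-invariant whenever $C_P(R)\le R\le P$. For such $R$ we have
$C\le Z(R)$. If $Z(R)$ is cyclic, then $N_G(R)\le N_G(C)$. Otherwise $R$ fixes
a vertex of $\CB$, and $\res_{P,R}\alpha=0$ by Theorem \ref{poset}.
\end{proof}

The second makes the criterion a finite computation.

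\begin{cor}
Let $d$ be the degree of an irreducible complex representation of $P$ that is
nontrivial on $C$. All negative products for $P$ vanish if and only if
$\HH^i(P)\to\HH^i_P(\CB)$ is injective for $i<d$.
\end{cor}

\begin{proof}
Let $\zeta$ be the top Chern class of the representation. Up to a unit,
$m^*\zeta$ is $1\otimes v_{2d}$ plus terms involving $v_j$ with $j<2d$. So the
classes $1\otimes v_j$ with $j<2d$ generate $\HH^*(K)$ over
$\HH^*(P\times P)$. If $\tau\ne0$, it is therefore nonzero in a degree less
than $2d$. By Proposition \ref{transfer}, $J(P)$ is then nonzero in a degree
less than $d$. Now apply Theorem \ref{poset}.
\end{proof}

For the third, let $W$ be a normal elementary abelian subgroup of $P$ of rank
$n+1\ge2$. We may choose $C$ inside $W$. Let $\CB(W)$ be the $P$-invariant
subposet of $\CB$ consisting of subgroups of $W$. The linear forms on $W$ that
take the value $1$ on $z$ form an affine space of dimension $n$ over $\bF_p$.
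Taking annihilators identifies $\CB(W)$ with the opposite of the poset of its
nonempty proper affine subspaces. This is the proper part of a geometric
lattice of rank $n+1$. By Folkman's theorem \cite{Folkman},
\begin{equation}\label{folkman}
\widetilde{\HH}_i(\CB(W))=0\qquad\text{for } i\neq n-1 .
\end{equation}

\begin{cor}\label{range}
If $P$ has a normal elementary abelian subgroup of rank $n+1$, then
$\tH^{-j}(G)\cdot\tH^-(G)=0$ for $1\le j\le n$.
\end{cor}

\begin{proof}
By \eqref{folkman}, the map $\HH^i(P)\to\HH^i_P(\CB(W))$ is injective for
$i<n$. It factors through $\HH^i_P(\CB)$, so $J(G)$ vanishes in these degrees.
\end{proof}

\section{Groups of depth one whose negative products vanish}\label{sec:zero}

We turn to the converse of the theorem of Benson and Carlson. In rank one the
depth is one, and $\tH^*(G)$ has a unit of negative degree. In rank two the
converse follows by an argument in the spirit of \cite{BC}.

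\begin{prop}\label{ranktwo}
If $G$ has $p$-rank two and $J(G)=0$, then $\HH^*(G)$ has depth two.
\end{prop}

\begin{proof}
Choose a homogeneous system of parameters $\zeta,\eta$ with $\zeta$ regular.
Let $L_\zeta$ be the kernel of a cocycle $\Omega^{|\zeta|}k\to k$ representing
$\zeta$, and define $L_\eta$ similarly. The module $L_\zeta\otimes L_\eta$ has
zero support variety, so it is projective. Hence $\eta$ acts bijectively on
$\tH^*(G,L_\zeta)$. By the long exact sequence, this module contains a shift
of $\tH^*(G)/\zeta\tH^*(G)$. Since $J(G)=0$, the subspace $\tH^-(G)$ is an
ideal, so $\HH^*(G)/\zeta\HH^*(G)$ embeds in that quotient. Thus $\zeta,\eta$
is a regular sequence.
\end{proof}

In higher rank the products can vanish for a reason unrelated to depth.

\begin{prop}\label{vanish}
Suppose that $P$ has a normal elementary abelian subgroup $W$ of rank at least
three. Suppose also that $C_P(W)$ properly contains a normal subgroup $N$ of
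$P$ with $P/N$ cyclic. Then all negative products vanish for every finite
group with Sylow $p$-subgroup $P$.
\end{prop}

\begin{proof}
Choose $C\le W$, and let $D$ be the chain complex of $\CB(W)$. The cyclic
group $\Gamma=P/N=\la\sigma\ra$ acts on $D$. Its nontrivial subgroup
$C_P(W)/N$ acts trivially, so $N_\Gamma D=0$.

By \eqref{folkman}, $\CB(W)$ is connected. So we can choose a vertex $b$ and a
$1$-chain $\gamma$ with $d\gamma=(\sigma-1)b$. Let $F$ be the standard
periodic $k\Gamma$-resolution of $k$, with generators $e_j$. Set
\[
e_0\mapsto b,\qquad e_1\mapsto\gamma,\qquad e_j\mapsto0\quad(j\ge2).
\]
Because $N_\Gamma\gamma=0$, this defines an augmentation preserving chain map
$F\to D$. Regard it as a map of complexes of $kP$-modules. Since $F\to k$ is a
quasi-isomorphism, $D\to k$ has a section in the derived category of $kP$.
Consequently $\HH^*(P)\to\HH^*_P(\CB(W))$ is injective, and Theorem
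\ref{poset} applies.
\end{proof}

Let $r\ge3$, and let $t\ge r$ be a power of $p$. Let $W$ be the additive group
of $\bF_p[T]/(T^r)$, and put $z=T^{r-1}$. Define
\[
P(r,t)=\la\,W,\sigma\ :\ \sigma w\sigma^{-1}=(1+T)w\ \ (w\in W),\quad
\sigma^t=z\,\ra .
\]
Multiplication by $1+T$ fixes $z$ and has order dividing $t$. So this is an
extension of a cyclic group of order $t$ by the normal subgroup $W$.

\begin{thm}\label{counter}
Let $p$ be any prime, let $r\ge3$, and let $q\ge r$ be a power of $p$. The
group $P=P(r,pq)$ has rank $r$, its cohomology ring has depth one, and all
products in its negative Tate cohomology are zero.
\end{thm}

\begin{proof}
The element $\sigma^q$ centralizes $W$ and does not lie in $W$. So the
products vanish by Proposition \ref{vanish}, with $N=W$.

The subgroup of order $p$ in $P/W$ is generated by the image of $\sigma^q$.
Hence every element of order $p$ in $P$ lies in the abelian group
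$\la W,\sigma^q\ra$. There we have $(w\sigma^{qi})^p=z^i$, so all these
elements lie in $W$. Thus $P$ has rank $r$.

Let $x\in\HH^1(P)$ be the inflation of a nonzero homomorphism
$P/W\to\bF_p$. An element outside $\ker x$ generates $P/W$, so its centralizer
in $W$ is $\la z\ra$. Every elementary abelian subgroup $B$ of rank two lies
in $W$, and therefore $C_P(B)\le\ker x$. So $x$ restricts to zero on all these
centralizers. Carlson's theorem \cite{Carlson1} says that if $\HH^*(P)$ has
depth at least $s$, then it is detected on the centralizers of the elementary
abelian subgroups of rank $s$. The depth is thus less than two, and it is one
by Duflot's theorem.
\end{proof}

This completes the proof of Theorem \ref{main}(2). The smallest of these
groups have order $p^5$ for odd $p$, and order $64$ for $p=2$. They resemble
the familiar group $P(3,4)$ of order $32$, which has rank three and depth one;
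see \cite{Benson} for the cohomology of the groups of order $32$. All of them
satisfy the hypothesis on products in \cite[Theorem 3.9]{CCM}.

The next example shows that the depth and the conjugation action on elementary
abelian subgroups, even taken together, do not decide whether the products
vanish.

\begin{example}
Let $p\ge5$ and $P=P(3,p)$. For $0<i<p$ and $w\in W$ we have
$(w\sigma^i)^p=z^i$, because $T^{p-1}=0$. So again all elements of order $p$
lie in $W$, and the argument above shows that the depth is one. The groups
$P(3,p)$ and $P(3,p^2)$ induce the same automorphisms of $W$. In particular
they have the same poset $\CB=\CB(W)$, with the same group of order $p$ acting
on it.

This poset is a graph. The group $P/W$ acts freely on it, since every nonzero
invariant subspace of $W$ contains $z$. Hence $\HH^2_{P/W}(\CB)=0$. The
Bockstein $\beta x$ is inflated from $P/W$, so it lies in $J(P)$. It is
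nonzero: $\sigma^p$ is a commutator, so $x$ does not lift to a homomorphism
$P\to\bZ/p^2$.

Thus $\tH^{-3}(P)\cdot\tH^-(P)\ne0$, whereas all negative products vanish for
$P(3,p^2)$. The example also shows that Corollary \ref{range} is sharp for
$n=2$.
\end{example}

\section{Groups of large rank with nonzero products}\label{sec:nonzero}

We finish by proving Theorem \ref{main}(3). By Proposition \ref{transfer} it
is enough to show that a transfer is nonzero, and we do this by evaluating it
on manifolds. The construction is the topological form of Mumford's theta
groups \cite{Mumford}.

Let $p$ be odd, and let $\bT$ be the circle group. Give
$\mathcal H=\bR^n\times\bR^n\times\bT$ the multiplication
\[
(x,y,t)(x',y',t')=\big(x+x',\ y+y',\ tt'\exp(2\pi i\,x\cdot y'/p)\big).
\]
Put
\[
L=p\bZ^{2n}\times1,\qquad \tilde E=(\bZ^{2n}\times\bT)/L,\qquad
Q=\tilde E/\bT=(\bZ/p)^{2n}.
\]
The kernel $E$ of the character $\lambda(x,y,t)=t^p$ of $\tilde E$ is the
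extraspecial group of order $p^{2n+1}$ and exponent $p$. It has rank $n+1$,
and its center is $C=E\cap\bT$.

The group $\tilde E$ acts freely on $M=\mathcal H/L$ by right multiplication,
with quotient the torus $T=\bR^{2n}/\bZ^{2n}$. The manifold $M$ is a principal
$\bT$-bundle over $A=\bR^{2n}/p\bZ^{2n}$. Let $\omega=\sum_i dx_i\wedge dy_i$.
The curvature of a left invariant connection shows that the Euler class $c$ of
this bundle is represented by $\pm\omega/p$. Hence
\begin{equation}\label{degree}
\int_Ac^n=\pm\,n!\,p^n .
\end{equation}

We also use the free $\tilde E$-manifold $M'=M\times_\bT S^3$. We have
$M'/\tilde E=T\times\CP^1$. The circle bundle $M'\to A\times\CP^1$ has Euler
class $c+w$, where $w$ generates $\HH^2(\CP^1,\bZ)$. Let
\[
a\in\HH_{2n}(B\tilde E),\qquad b\in\HH_{2n+2}(B\tilde E)
\]
be the images of the fundamental classes of $T$ and $T\times\CP^1$ under the
classifying maps.

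\begin{lemma}\label{lift}
The class $b$ lies in the image of $\HH_{2n+2}(E)$.
\end{lemma}

\begin{proof}
By the Gysin sequence of the circle bundle $BE\to B\tilde E$, we must show
that $c_1(\lambda)\cap b=0$. The integral class $c_1(\lambda)$ pulls back to
$p(c+w)$ on $A\times\CP^1$. So it is $\pm\omega+pw$ on $T\times\CP^1$. Modulo
$p$, its cap product with the fundamental class is therefore a linear
combination of the classes $[T_i]\times[\CP^1]$, where $T_i\subseteq T$ is
given by $x_i=y_i=0$.

Let $\tilde E_i\le\tilde E$ be the subgroup with coordinates $x_i,y_i,t$. Let
$\tilde E_i'$ be the subgroup given by $x_i=y_i=0$. These subgroups commute,
and the classifying map on $T_i\times\CP^1$ factors as
\[
T_i\times\CP^1\longrightarrow B\tilde E_i'\times B\bT
\longrightarrow B\tilde E_i'\times B\tilde E_i\longrightarrow B\tilde E .
\]
In the spectral sequence of $B\bT\to B\tilde E_i\to B(\bZ/p)^2$, a generator
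of $\HH^2(B\bT)$ transgresses, up to a unit, to the Bockstein of the product
of the two generators of degree one. This Bockstein is nonzero. So
$\HH_2(B\bT)\to\HH_2(B\tilde E_i)$ is zero, and each $[T_i]\times[\CP^1]$ maps
to zero.
\end{proof}

\begin{thm}\label{extraspecial}
If $p>2n+1$, then $\tH^-(E)\cdot\tH^-(E)\neq0$.
\end{thm}

\begin{proof}
Consider the fiber products
\[
K=E\times_QE,\qquad K'=\tilde E\times_QE,\qquad
\tilde K=\tilde E\times_Q\tilde E .
\]
Each has index $p^{2n}$ in the corresponding direct product. The coverings
$BK\to BE\times BE$ and $BK'\to B\tilde E\times BE$ are pulled back from the
covering $B\tilde K\to B\tilde E\times B\tilde E$. Let $\xi$ be the first
Chern class of the character
\[
\chi\colon\tilde K\to\bT,\qquad \chi(g_1,g_2)=g_1^{-1}g_2 .
\]

We evaluate the transfer of $\xi^{2n+1}$ on $a\otimes b$, working at first
over $\bZ$. The covering pulls back along the classifying maps to
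\[
(M\times M')/\tilde K=(A\times A\times\CP^1)/Q .
\]
On $A\times A\times\CP^1$ the class $\xi$ becomes $\pm(c''+w-c')$, where $c'$
and $c''$ are the two copies of $c$. By \eqref{degree},
\begin{align*}
\la a\otimes b,\ \tr(\xi^{2n+1})\ra
&=\pm\frac1{p^{2n}}\int_{A\times A\times\CP^1}(c''+w-c')^{2n+1}\\
&=\pm\frac1{p^{2n}}\cdot\frac{(2n+1)!}{n!\,n!}\cdot(n!\,p^n)^2
\ =\ \pm(2n+1)! .
\end{align*}
This is nonzero in $k$. By Lemma \ref{lift}, the transfer of $\xi^{2n+1}$ from
$K'$ to $\tilde E\times E$ is nonzero as well.

The circle bundle $BE\times BE\to B\tilde E\times BE$ pulls back to the circle
bundle $BK\to BK'$. The latter is defined by the character $\chi^{-p}$, so its
Euler class is zero modulo $p$. Hence integration along the fiber,
\[
\pi_!\colon\HH^*(K)\longrightarrow\HH^{*-1}(BK'),
\]
is surjective. Choose $\gamma$ with $\pi_!\gamma=\xi^{2n+1}$. Integration
along the fiber commutes with transfer in this pullback square, so
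$\pi_!\tau(\gamma)=\tr(\xi^{2n+1})\ne0$. Thus $\tau\neq0$, and Proposition
\ref{transfer} finishes the proof.
\end{proof}

\begin{rem}
The bound on $p$ is sharp for $n=1$. Indeed, the extraspecial group of order
$27$ and exponent $3$ has Cohen--Macaulay cohomology (see \cite{Minh}), so its
negative products vanish. Our examples of large rank all require large primes.
We have not been able to decide whether, for a fixed prime, the groups with
nonzero negative products have bounded rank.
\end{rem}

\begin{thebibliography}{99}

\bibitem{Alperin} J. L. Alperin, \emph{Sylow intersections and fusion},
J. Algebra 6 (1967), 222--241.

\bibitem{Benson} D. J. Benson, \emph{Commutative algebra in the cohomology of
groups}, Trends in commutative algebra, MSRI Publ. 51, Cambridge Univ. Press,
2004, 1--50.

\bibitem{BC} D. J. Benson and J. F. Carlson, \emph{Products in negative
cohomology}, J. Pure Appl. Algebra 82 (1992), 107--129.

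\bibitem{BH} C. Broto and H.-W. Henn, \emph{Some remarks on central elementary
abelian $p$-subgroups and cohomology of classifying spaces}, Quart. J. Math.
44 (1993), 155--163.

\bibitem{Brown} K. S. Brown, \emph{Cohomology of groups}, Springer, 1982.

\bibitem{Carlson1} J. F. Carlson, \emph{Depth and transfer maps in the
cohomology of groups}, Math. Z. 218 (1995), 461--468.

\bibitem{Carlson2} J. F. Carlson, \emph{Nilpotence and duality in the complete
cohomology of a module}, arXiv:2210.00995.

\bibitem{CCM} J. F. Carlson, S. K. Chebolu and J. Min\'a\v c, \emph{Finite
generation of Tate cohomology}, arXiv:0804.4246.

\bibitem{CE} H. Cartan and S. Eilenberg, \emph{Homological algebra}, Princeton
Univ. Press, 1956.

\bibitem{Duflot} J. Duflot, \emph{Depth and equivariant cohomology}, Comment.
Math. Helv. 56 (1981), 627--637.

\bibitem{FH} E. Fadell and S. Husseini, \emph{An ideal-valued cohomological
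index theory with applications to Borsuk--Ulam and Bourgin--Yang theorems},
Ergodic Theory Dynam. Systems 8$^*$ (1988), 73--85.

\bibitem{Folkman} J. Folkman, \emph{The homology groups of a lattice},
J. Math. Mech. 15 (1966), 631--636.

\bibitem{Green} D. J. Green, \emph{On Carlson's depth conjecture in group
cohomology}, Math. Z. 244 (2003), 711--723.

\bibitem{KT} S. Kaji and H. Tene, \emph{Products in equivariant homology},
preprint, 2015.

\bibitem{Kuhn} N. J. Kuhn, \emph{Nilpotence in group cohomology},
arXiv:1002.4662.

\bibitem{Minh} P. A. Minh, \emph{Essential cohomology and extraspecial
$p$-groups}, Trans. Amer. Math. Soc. 353 (2001), 1937--1957.

\bibitem{Mumford} D. Mumford, \emph{On the equations defining abelian
varieties. I}, Invent. Math. 1 (1966), 287--354.

\bibitem{Quillen} D. Quillen, \emph{Homotopy properties of the poset of
nontrivial $p$-subgroups of a group}, Adv. Math. 28 (1978), 101--128.

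\bibitem{Swan} R. G. Swan, \emph{A new method in fixed point theory}, Comment.
Math. Helv. 34 (1960), 1--16.

\bibitem{Tene} H. Tene, \emph{On the product in negative Tate cohomology for
finite groups}, arXiv:0911.3014.

\end{thebibliography}

\end{document}
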